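\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Sp}{\mathrm{Sp}}
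\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\pic}{\mathrm{pic}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\LGr}{\mathrm{LGr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\gp}{\mathsf{K}}
\renewcommand{\SS}{\mathit{SS}}

\begin{document}

\title[Morse groups at singular covectors]{Quadratic generating functions, Morse groups at singular covectors and the $J$-homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jin described the microlocal stalks of a sheaf of spectra at a smooth point of a Lagrangian microsupport in terms of the $J$-homomorphism. We extend this description to every sheaf and every covector. The Morse groups form a local system, twisted by the delooped $J$-homomorphism, on the space of Lagrangian planes that avoid the tangent cone of the microsupport.

We identify the twist with the $J$-homomorphism as a map of spectra, and not only as a map of spaces. As a consequence, the linear symplectic group acts projectively on the Tamarkin category over the sphere spectrum, and the anomaly of this action is the double delooping of the complex $J$-homomorphism.
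\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth manifold, $\cF$ a sheaf of spectra on $X$, and $p=(x_0,\xi_0)$ a covector. To a function $f$ with $f(x_0)=0$ and $df(x_0)=\xi_0$ one attaches the \emph{Morse group} $(\Gamma_{\{f\geq0\}}\cF)_{x_0}$. When the microsupport of $\cF$ is a smooth Lagrangian near $p$, Jin \cite[Theorem 1.4]{Jin1} proved that these groups form a $J$-equivariant local system on the space of stabilized Morse functions. In the sequel \cite{Jin2} this was globalized: the microlocal categories along a smooth Lagrangian $L$ are classified by a map homotopic to
\[
L\overset{\gamma}{\longrightarrow}U/O\overset{BJ}{\longrightarrow}B\Pic(\bS),
\]
where $\gamma$ is the stable Gauss map and $\bS$ is the sphere spectrum.

We go beyond these results in three directions. First, we drop all hypotheses on $\cF$ and $p$: the sheaf need not be constructible, and its microsupport may be arbitrarily singular at $p$. Second, we identify the classifying map with $BJ$ as an infinite loop map. Third, we use this to pass from the Hamiltonian $\coprod_nBO(n)$-action quantized in \cite{Jin1} to the whole linear symplectic group. We describe the objects involved and then state the theorems.

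\subsection{Linear Lagrangians and Bott periodicity}
Let $V$ be a finite dimensional real vector space. Every linear Lagrangian $\ell\subset V\oplus V^*$ is generated by a quadratic form $Q(x,k)$ in $x\in V$ and auxiliary variables $k\in K$. Pushing forward the constant sheaf on $\{t\geq Q\}$ along $K$ gives an object $G_Q$ of the Tamarkin category $\cT(V)\subset\Shv(V\times\bR_t)$. Up to invertible spectra, $G_Q$ depends only on $\ell$. The twists of $G_Q$ by invertible spectra therefore form a $\Pic(\bS)$-torsor $\cG_\ell$, which we will identify with the torsor of invertible objects in the microlocal category of $\ell$.

Convolution in $t$ makes $\cG_\ell$ multiplicative under direct sums, and so defines a map of connective spectra
\[
\mu:u/o\longrightarrow\Sigma\,\pic(\bS).
\]
Here $u/o$ and $\pic(\bS)$ are the spectra associated with $U/O$ and $\Pic(\bS)$. Bott periodicity \cite{Bott,Harris} says that sending a Euclidean space $W$ to the loop of Lagrangians $e^{i\theta}W$, $0\leq\theta\leq\pi$, induces an equivalence $\beta:\Sigma ko\to u/o$. The $J$-homomorphism $J:ko\to\pic(\bS)$ is induced by $W\mapsto\bS^W$, the suspension spectrum of the one-point compactification. We write $J_{\mathbf C}$ for its composite with realification $ku\to ko$.

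\subsection{Stratified Morse theory at an arbitrary covector}\label{subsec: intro Morse}
Let $\Lambda\subset T^*X$ be any closed conic set containing $\SS(\cF)$ and $p$. Fix a chart $V\cong\bR^n$ centered at $x_0$, so that $E=T_p(T^*X)=V\oplus V^*$. The \emph{tangent cone} $C\subset E$ consists of the limits of $c_j(p_j-p)$ with $c_j>0$, $p_j\in\Lambda$ and $p_j\to p$. Put
\[
\cU=\{\ell\in\LGr(E):\ell\cap C=\{0\}\}.
\]
This set is open. It is dense if $\Lambda$ is a subanalytic Lagrangian, because then $\dim C\leq n$. If $\Lambda$ is a smooth Lagrangian near $p$, then $\cU$ is contractible. In general it may have many components and nontrivial topology.

\begin{definition}\label{def: Morse}
A \emph{Morse family} over a manifold $B$ consists of a vector bundle $K\to B$ and a smooth function $f$ defined near $\{x_0\}\times B$ in $X\times K$, such that for each $b\in B$:
\begin{itemize}
\item $f_b(x_0,0)=0$ and $df_b(x_0,0)=(\xi_0,0)$;
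\item the tangent space to the graph of $df_b$ at this point meets $C\times K_b\times0\subset E\oplus K_b\oplus K_b^*$ only in $0$.
\end{itemize}
Its \emph{sheaf of Morse groups} is $\cM_f(\cF)=\big(\Gamma_{\{f\geq0\}}(\cF\boxtimes\bS_K)\big)|_{\{x_0\}\times B}$.
\end{definition}

For a generic covector of a stratification, these are the families of stabilized Morse functions of \cite{GM,Jin1}. The quadratic part $Q_f$ of $f$ generates a family of Lagrangians $\ell_f:B\to\cU$.

\subsection{Statement of the main results}

\begin{thm}\label{thm: J}
There is a homotopy of maps of spectra
\[
\mu\circ\beta\simeq\Sigma J:\ \Sigma ko\longrightarrow\Sigma\,\pic(\bS).
\]
\end{thm}

Torsors are classified here by their monodromy. The opposite convention replaces $J$ by $-J$.

A \emph{quantization} of $g\in\Sp_{2n}(\bR)$ is an autoequivalence of $\cT(\bR^n)$ whose kernel lies in the torsor attached to the graph of $g$.

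\begin{thm}\label{thm: Weil}
The quantizations form an extension of $\Sp_{2n}(\bR)$ by $\Pic(\bS)$. The classifying maps $B\Sp_{2n}(\bR)\to B^2\Pic(\bS)$ of these extensions assemble into a map of spectra $\alpha:ku\to\Sigma^2\pic(\bS)$, which is homotopic, up to sign, to
\[
ku\longrightarrow ku/ko\simeq\Sigma^2ko\overset{\Sigma^2J}{\longrightarrow}\Sigma^2\pic(\bS).
\]
In particular, the transition functions of a symplectic vector bundle on a manifold $B$ admit a coherent system of quantizations if and only if
\[
B\longrightarrow BU\simeq B^2(\bZ\times BU)\overset{B^2J_{\mathbf C}}{\longrightarrow}B^2\Pic(\bS)
\]
is null-homotopic.
\end{thm}

The next theorem is our extension of \cite[Theorem 1.4]{Jin1}. Let $\cG\to\cU$ be the principal $\Pic(\bS)$-bundle with fibers $\cG_\ell$. A Morse family gives a lift $G_{Q_f}:B\to\cG$ of $\ell_f$.

\begin{thm}\label{thm: Morse}
Let $\cF$ be any sheaf of spectra on $X$, and let $p$, $\Lambda$ and $\cU$ be as in Subsection \ref{subsec: intro Morse}.
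\begin{itemize}
\item[(i)] For every Morse family, $\cM_f(\cF)$ is a local system on $B$, and its formation commutes with base change. Its stalk at $b$ is the Morse group of $f_b$.
\item[(ii)] There is a $\Pic(\bS)$-equivariant local system $\fm_\cF$ on $\cG$, depending functorially on $\cF$, whose pullback along $G_{Q_f}$ is isomorphic to $\cM_f(\cF)$ for every Morse family $f$. Equivalently, $\fm_\cF$ is a $J$-equivariant local system on the principal $(\bZ\times BO)$-bundle classified by $\cU\subset\LGr(E)\to U/O$.
\item[(iii)] If $Q'$ is a nondegenerate quadratic form on a bundle $K'\to B$ with negative subbundle $K'_-$, then $\cM_{f\oplus Q'}(\cF)\cong\bS^{-K'_-}\otimes\cM_f(\cF)$.
\end{itemize}
\end{thm}

At a smooth point, $\cU$ is contractible and the bundle in (ii) is a single $(\bZ\times BO)$-torsor. This is the situation of Jin's theorem. At a singular point, (ii) relates the Morse groups of functions that cannot be joined by a path of unstabilized Morse functions (Corollary \ref{cor: tangential}). It also constrains the tangent cone of a microsupport (Corollary \ref{cor: constraint}). We do not claim that $\fm_\cF$ determines the microlocal germ of $\cF$ at a singular point.

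\subsection{Strategy of the proofs}
The assignment $Q\mapsto G_Q$ is symmetric monoidal. The Bott loop lifts to the path of generating forms
\[
\sin\theta\,\langle x,k\rangle-\tfrac12\cos\theta\,|k|^2,\qquad 0\leq\theta\leq\pi,
\]
which is additive in $W$. The two ends of the path differ by the sphere $\bS^W$, and Theorem \ref{thm: J} follows. Theorem \ref{thm: Weil} reduces to it after looping once.

For Theorem \ref{thm: Morse}, we pair an object $G\in\cG_\ell$ with $\cF$ by a formula that mentions no generating form. A stationary phase lemma shows that the pairing of $G_Q$ with $\cF$ is the Morse group of $\xi_0\cdot x+Q$.

\subsection{Related results}
Over ordinary rings and at smooth points, the dependence of Morse groups on the test function goes back to \cite{GM} and \cite[\S7.5]{KS}, and its monodromy was computed by Guillermou \cite{Gui}. Massey \cite{Massey} treats complex analytic functions whose vanishing cycles have isolated support. The relation between generating functions, their quadratic stabilizations and Bott periodicity is due to Giroux and Latour \cite{Giroux,Latour}. It is developed in \cite{ACGK}, and Courte and Shende \cite{CS} relate it to sheaves of spectra. We borrow this point of view. The category $\cT(V)$ and its Fourier transform are due to Tamarkin \cite{Tam1}, who also quantized linear symplectic maps over ordinary coefficients \cite{Tam2}.

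On underlying spaces, Theorem \ref{thm: J} is the theorem of \cite{Jin2} for linear Lagrangians. A homotopy between maps of spaces does not determine their deloopings, and Theorem \ref{thm: Weil} concerns a delooping. The map in that theorem is the obstruction that Lurie \cite{Lurie} proposed for Fukaya categories over $\bS$. Its appearance in sheaf theory is announced as future work in \cite{Jin1,Jin2}. Nadler and Shende \cite[\S11]{NS} construct a homomorphism $U/O\to B\Pic(\bS)$ and a resulting obstruction to defining microsheaves on a contact manifold, and they refer to \cite{Jin1,Jin2} for its description. We do not compare their model of the multiplicative structure with ours, and none of our statements depends on such a comparison.

\section{Background on sheaves, microsupports and stacks}

\subsection{Correspondences and the Tamarkin category}\label{subsec: corr}
Write $\Shv(Y)$ for sheaves of spectra on a locally compact Hausdorff space $Y$. We quote two facts from \cite{Jin1}; see also \cite{GR,Volpe}.
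\begin{itemize}
\item[(F1)] Sending a correspondence $Y\overset{u}{\leftarrow}Z\overset{v}{\to}Y'$ to $v_!u^*$ defines a symmetric monoidal functor on the $2$-category of correspondences. Its $2$-morphisms are proper maps, which act by restriction \cite[Theorem 3.4]{Jin1}.
\item[(F2)] The functor $W\mapsto\Gamma_c(W;\bS)$ on vector bundles, made symmetric monoidal by (F1), is $W\mapsto\bS^{-W}$. This is the dual form of \cite[Proposition 1.2]{Jin1}.
\end{itemize}

Addition makes $\bR$ a commutative algebra in correspondences, and so gives a convolution product $\star$ on $\Shv(Y\times\bR_t)$. The object $\bS_{[0,\infty)}\to\bS_{\{0\}}$ is idempotent for $\star$. The Tamarkin category $\cT(Y)$ is the image of the projector $-\star\bS_{[0,\infty)}$. It is symmetric monoidal with unit $\one=\bS_{\{t\geq0\}}$, the projector is a symmetric monoidal functor, and $\cT(Y)\simeq\Shv(Y)\otimes\cT(\mathrm{pt})$.

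For $\pi:Z\to Y$ and $g:Z\to\bR$, put
\[
I_{Z/Y}(g)=(\pi\times\mathrm{id})_!\,\bS_{\{t\geq g\}}\in\cT(Y),\qquad e(g)=I_{Y/Y}(g).
\]
The stalk of $I_{Z/Y}(g)$ at $(y,t)$ is $\Gamma_c(\pi^{-1}(y)\cap\{g\leq t\};\bS)$. This object is obtained by applying (F1) to $\mathrm{pt}\leftarrow Z\to Y\times\bR$ and then projecting. It is therefore coherently compatible with base change in $Y$, with restriction to closed subsets of $Z$, and with products:
\begin{equation}\label{eq: Kunneth}
I_{Z/Y}(g)\star I_{Z'/Y}(g')\simeq I_{Z\times_YZ'/Y}(g+g').
\end{equation}

\begin{lemma}\label{lemma: Gauss}
Let $K$ and $V$ be vector bundles on a manifold $B$, and let $Q$ be a quadratic form on $K$.
\begin{itemize}
\item[(a)] If $Q$ is positive definite, restriction to the zero section gives $I_{K/B}(Q)\cong\one$. If $Q\leq0$, restriction to $\{t\geq0\}$ gives $I_{K/B}(Q)\cong\bS^{-K}\otimes\one$. Hence $I_{K/B}(Q)\cong\bS^{-K_-}\otimes\one$ whenever $Q$ is nondegenerate.
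\item[(b)] The object $I_{V\oplus V^*/V}(\eta\cdot x)$ is the direct image of $\bS^{-V^*}\otimes\one$ under the zero section of $V$. The Fourier transform $\cT(V)\to\cT(V^*)$ with kernel $e(-\eta\cdot x)$ is an equivalence.
\end{itemize}
\end{lemma}

\begin{proof}
We check the restriction maps on stalks. If $Q$ is positive definite, $\{Q\leq t\}$ is a compact ball for $t\geq0$ and is empty for $t<0$. If $Q\leq0$ and $t<0$, then $\{Q\leq t\}$ is empty or has $[0,\infty)$ as a direct factor, so its compactly supported cochains vanish. The nondegenerate case follows from (\ref{eq: Kunneth}). In (b), the set $\{\eta:\eta\cdot x\leq t\}$ is a closed half-space for $x\neq0$, so the object is supported on $x=0$. It follows that the kernels $e(-\eta\cdot x)$ and $e(\eta\cdot x)$ are mutually inverse up to an invertible local system.
\end{proof}

\subsection{Microsupports}
The following results of \cite{KS} hold for sheaves of spectra on manifolds; see \cite[\S2]{JT}, \cite{RS} and \cite{NS}.
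\begin{itemize}
\item[(S1)] The microsupport of a colimit lies in the closure of the union of the microsupports, and $\SS(H\boxtimes H')\subset\SS(H)\times\SS(H')$.
\item[(S2)] If $\pi$ is proper on the support of $H$, each covector of $\SS(\pi_*H)$ pulls back to a covector of $\SS(H)$ at some point of the fiber.
\item[(S3)] If $B$ is an open ball and $N\in\Shv(B\times\bR)$ has $\SS(N)\subset T^*_BB\times T^*\bR$, then $N$ is pulled back from $\bR$.
\item[(S4)] Along a smooth conic Lagrangian away from the zero section, the microlocal categories form a locally constant sheaf. The Morse group of any function whose differential meets the Lagrangian transversely at a point identifies the stalk at that point with $\Sp$.
\end{itemize}

For a smooth function $g$ on $Y$ and $H\in\Shv(Y)$, put $\phi_g(H)=(\Gamma_{\{g\geq0\}}H)|_{\{g=0\}}$. By the definition of the microsupport,
\begin{equation}\label{eq: supp}
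\phi_g(H)_y=0\quad\text{unless}\quad dg(y)\in\SS(H).
\end{equation}
By proper base change, $\phi$ commutes with proper direct images. Write $\tau$ for the coefficient of $dt$ in a covector. By (S1) in the coordinate $t-g$, the sheaf $H\otimes\bS_{\{t>g\}}$ on $Y\times\bR$ has microsupport in $\{\tau\leq0\}$. So for any smooth function $\psi$ on $Y$,
\begin{equation}\label{eq: graph}
\phi_{t+\psi}(H\otimes\bS_{\{t\geq g\}})\cong\phi_{g+\psi}(H),
\end{equation}
where the right side is placed on the graph of $g$.

\subsection{Stacks and their spectra}\label{subsec: stacks}
A \emph{stack} is a sheaf of spaces on the site of smooth manifolds, and a \emph{monoid} is a commutative monoid in stacks. The functor $Y\mapsto\Map(-,Y)$ from spaces to stacks has a left adjoint, the \emph{shape}. The shape preserves finite products and takes the quotient of a manifold by a Lie group to the homotopy quotient \cite{BNV,BBP}.

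For a monoid $\cX$, let $\gp(\cX)$ be the connective spectrum that group-completes its shape. The functor $\gp$ is a left adjoint. A map of monoids $\cX(B)\to\cX'(B\times\bR)$, natural in $B$, gives a path of maps of spectra $\gp(\cX)\to\gp(\cX')$.

Suppose $A\to\widetilde\cX\to\cX$ are maps of monoids with trivialized composite, that $A$ is grouplike, and that its action makes $\widetilde\cX$ a torsor over $\cX$. Then $\cX$ is the bar construction of the action, which is the pushout of $*\leftarrow A\to\widetilde\cX$ in monoids. We get a cofiber sequence
\begin{equation}\label{eq: cofiber}
\gp(A)\longrightarrow\gp(\widetilde\cX)\longrightarrow\gp(\cX),
\end{equation}
whose connecting map classifies the torsor. We normalize this map so that it sends a loop to the end point of a lift minus the starting point.

We will use the following monoids:
\begin{itemize}
\item $\cP$, invertible local systems, with $\gp(\cP)=\pic(\bS)$;
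\item $\cV$, real vector bundles, with $\gp(\cV)=ko$;
\item $\cS$, symplectic vector bundles, with $\gp(\cS)=ku$;
\item $\cL$, pairs $(V,\ell)$ with $\ell\subset V\oplus V^*$ a Lagrangian subbundle.
\end{itemize}
Map $\cV$ to $\cS$ by $V\mapsto V\oplus V^*$. The shape of $\cV\times_\cS\cV$ is $\coprod_nBO(n)\times_{BU(n)}BO(n)$. The map
\begin{equation}\label{eq: M to L}
\cV\times_\cS\cV\longrightarrow\cL,\qquad(V,V',g)\mapsto(V',g(V))
\end{equation}
is an equivalence on shapes, since its fibers are the affine spaces of Lagrangian complements to $g(V)$. By the group completion theorem,
\begin{equation}\label{eq: KL}
\gp(\cL)\simeq\gp(\cV\times_\cS\cV)\simeq ko\times_{ku}ko.
\end{equation}
The diagonal copy of $ko$ corresponds to the zero section $z:\cV\to\cL$, $V\mapsto(V,V\oplus0)$. Thus $u/o=\gp(\cL)/ko\simeq\Sigma^{-1}(ku/ko)$ is the usual spectrum with underlying space $U/O$.

\section{Quantization of linear Lagrangians and the $J$-homomorphism}

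\subsection{Generating forms}
Let $V$ and $K$ be vector bundles on a manifold $B$. A quadratic form $Q(x,k)$ on $V\oplus K$ is a \emph{generating form} if $dQ(0,k)=0$ implies $k=0$ in each fiber. It then generates the Lagrangian subbundle
\[
\ell_Q=\{(x,\partial_xQ(x,k)):\partial_kQ(x,k)=0\},
\]
and we put $G_Q=I_{V\oplus K/V}(Q)\in\cT(V)$.

Every $\ell$ has a generating form locally on $B$. Indeed, choose a quadratic form $q$ on $V$ such that the graph of $dq$ is transverse to $\ell$. There is a unique quadratic form $S$ on $V^*$ with
\begin{equation}\label{eq: S}
\ell=\{(x,dq(x)+\eta):x=dS(\eta)\},
\end{equation}
and $q(x)+\eta\cdot x-S(\eta)$ generates $\ell$.

\begin{lemma}\label{lemma: unique}
Let $Q$ generate $\ell$, and let $q$ and $S$ be as in (\ref{eq: S}). The Fourier transform of $e(-q)\star G_Q$ is $L\otimes e(-S)$ for an invertible local system $L$ on $B$. The functor $\Shv(B)\to\cT(V)$, $M\mapsto M\otimes G_Q$, is fully faithful.
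\end{lemma}

\begin{proof}
Replacing $Q$ by $Q-q$, we may assume $q=0$. If $dQ(x,k)=0$, then $(x,0)\in\ell$, so $x=0$ and then $k=0$. Hence $Q$ is nondegenerate on $V\oplus K$. The Fourier transform of $G_Q$ is $I_{V^*\oplus V\oplus K/V^*}(Q-\eta\cdot x)$. For fixed $\eta$ the phase has one critical point, with $x=dS(\eta)$ and critical value $-S(\eta)$. Translating by this point turns the phase into $Q-S(\eta)$. Lemma \ref{lemma: Gauss}(a) now gives the first claim.

The functor $M\mapsto M\otimes e(-S)$ is pullback to $\{t\geq-S\}$, followed by a closed embedding. The set $\{t\geq-S\}$ is a bundle of half-spaces over $B$, so both steps are fully faithful. The second claim follows from Lemma \ref{lemma: Gauss}(b).
\end{proof}

Let $\cC_\ell$ be the sheaf of stable categories on $B$ whose sections are the objects of $\cT(V)$ locally isomorphic to $M\otimes G_Q$, where $M$ is a finite spectrum and $Q$ generates $\ell$. Let $\cG_\ell$ be the sheaf of groupoids of those objects for which $M$ is invertible. By Lemma \ref{lemma: unique}, these do not depend on the local choice of $Q$, and $\cG_\ell$ is a $\cP$-torsor. An object of $\cG_\ell$ also determines $\ell$: given two candidates, choose $q$ transverse to both and read $S$ off the support of the Fourier transform.

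\subsection{Stationary phase}
Choose metrics on $V$ and $K$. For a covector on $V\times\bR$ with $\tau>0$, write its restriction to a fiber over $B$ as $\tau(dt-\zeta\cdot dx)$. Let $\Omega_c$ be the open set of these covectors with $|x|,|t|,|\zeta|<c$.

The fiberwise critical points of $Q$ define a smooth conic Lagrangian
\[
\Lambda_\ell=\{(v,Q;\tau(dt-d_vQ)):\partial_kQ=0,\ \tau>0\}\subset T^*(V\times\bR),
\]
where $v=(b,x)$. It depends only on $\ell=\ell_Q$. Indeed $t=\frac12\zeta\cdot x$ on it, and the component along $B$ is then fixed by the vanishing of the Liouville form.

\begin{lemma}\label{lemma: cutoff}
Let $c>0$. For every sufficiently large smooth function $R$ on $B$, the cofiber of
\[
G_Q^R:=I_{\{|k|<R\}/V}(Q)\longrightarrow G_Q
\]
has no microsupport in $\Omega_c$, and $\SS(G^R_Q)\cap\Omega_c\subset\Lambda_\ell$.
\end{lemma}

\begin{proof}
We claim that the solutions of
\begin{equation}\label{eq: boundary}
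|x|,\ |Q|,\ |\partial_xQ|<c,\qquad\partial_kQ=\lambda k\ \text{ for some }\lambda\in\bR
\end{equation}
have $|k|$ bounded, locally uniformly on $B$. Euler's identity gives $\lambda|k|^2=2Q-x\cdot\partial_xQ$, which is bounded. If $|k|\geq1$, it follows that $|\partial_kQ|\leq|\lambda||k|^2$ is bounded. Then $dQ(x,k)$ is bounded, and so is $dQ(0,k)$. The linear map $k\mapsto dQ(0,k)$ is injective, which proves the claim. Take $R$ larger than this bound.

The cofiber is the colimit over $j$ of $I_{\{R\leq|k|<R+j\}/V}(Q)$. Each term is a proper direct image. By (S1) in the coordinate $t-Q$, and (S2), a covector of its microsupport in $\Omega_c$ comes from a solution of (\ref{eq: boundary}) with $|k|\geq R$, where $\lambda$ accounts for the conormals to the two boundary spheres. There are no such solutions, and (S1) passes this to the colimit. For $G_Q^R$ the same estimate excludes the boundary sphere. The interior points have $\partial_kQ=0$ and give covectors in $\Lambda_\ell$.
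\end{proof}

\begin{lemma}\label{lemma: stationary}
Let $H$ be a sheaf on a manifold $T$, and $\psi$ a smooth function on $V\times T$. Let $Z\subset B\times T\subset V\times T$ be a closed set on which $\psi$ and $\partial_x\psi$ vanish. Then
\[
\phi_{t+\psi}(G_Q\boxtimes H)|_{Z\times\{t=0\}}\cong\phi_{Q+\psi}(\bS_{V\oplus K}\boxtimes H)|_{Z\times\{k=0\}}.
\]
The isomorphism is natural in $H$ and compatible with the base change maps in $B$.
\end{lemma}

\begin{proof}
Along $Z\times\{0\}$, the component of $d(t+\psi)$ on $V\times\bR$ lies in $\Omega_1$. By Lemma \ref{lemma: cutoff}, (S1) and (\ref{eq: supp}), we may replace $G_Q$ by $G_Q^R$. This is a proper direct image, so by (\ref{eq: graph}) the left side is the direct image of $\phi_{Q+\psi}(\bS_{\{|k|<R\}}\boxtimes H)$ from the part of its support lying over $Z$.

By (\ref{eq: supp}), a point of this part has $Q(0,k)=0$, $\partial_xQ(0,k)=0$ and $\partial_kQ(0,k)=\lambda k$ for some $\lambda$. Euler's identity gives $\lambda|k|^2=0$. Hence $dQ(0,k)=0$, and so $k=0$. All the maps used are natural in $H$ and $B$.
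\end{proof}

The covectors $dt$ over the zero section embed $B$ in $\Lambda_\ell$ as a deformation retract. The next result shows that $\cG_\ell$ is the torsor studied in \cite{JT,Jin2}.

\begin{prop}\label{prop: microlocal}
Microlocalization identifies $\cG_\ell$ with the torsor of invertible objects in the microlocal categories of $\Lambda_\ell$ along $B$.
\end{prop}

\begin{proof}
By Lemma \ref{lemma: cutoff}, $\SS(G_Q)\cap\{\tau>0\}\subset\Lambda_\ell$. Near $b_0\in B$, take $q$ as in (\ref{eq: S}) and put $\psi=|b-b_0|^2-q(x)$ in local coordinates. Then $Q+\psi$ has a nondegenerate critical point at $(b_0,0,0)$. Equivalently, the differential of $t+\psi$ meets $\Lambda_\ell$ transversely at $b_0$. By Lemma \ref{lemma: stationary} with $T$ a point, the Morse group of $G_Q$ for $t+\psi$ is that of the constant sheaf for $Q+\psi$, which is a sphere. By (S4), microlocalization sends $\cG_\ell$ to invertible objects. It is thus a map of $\cP$-torsors, and hence an equivalence.
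\end{proof}

\subsection{The map $\mu$ and the proof of Theorem \ref{thm: J}}
By Subsection \ref{subsec: corr}, the triples $(V,\ell,G)$ with $(V,\ell)\in\cL$ and $G\in\cT(V)$ form a monoid under direct sum and convolution over $B$. The condition $G\in\cG_\ell$ is preserved by products, by (\ref{eq: Kunneth}). It therefore defines a submonoid $\widetilde\cL$, with no further choices. The assignment
\begin{equation}\label{eq: Q to L}
(V,K,Q)\mapsto(V,\ell_Q,G_Q)
\end{equation}
is a map from the monoid of generating forms to $\widetilde\cL$.

The submonoid of $\widetilde\cL$ where $V=0$ is $\cP$, and $\widetilde\cL\to\cL$ is a $\cP$-torsor. The zero section lifts to $\tilde z(V)=(V,V\oplus0,\one)$. Dividing (\ref{eq: cofiber}) by $\tilde z$ gives a cofiber sequence
\begin{equation}\label{eq: mu}
\pic(\bS)\longrightarrow\gp(\widetilde\cL)/ko\longrightarrow u/o.
\end{equation}
We define $\mu$ to be its connecting map. For any family $(V,\ell)$ over $B$, the composite $B\to U/O\to B\Pic(\bS)$ classifies $\cG_\ell$.

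\begin{proof}[Proof of Theorem \ref{thm: J}]
The monoid of Euclidean vector bundles has the same shape as $\cV$, so we use it to model $ko$.

\emph{Step 1. A lift of the Bott loop.} For a Euclidean bundle $W$ and $\theta\in\bR$, take $V=K=W$ and
\[
Q_\theta(x,k)=\sin\theta\,\langle x,k\rangle-\tfrac12\cos\theta\,|k|^2.
\]
This is a generating form, and it generates $\ell_\theta=\{(\cos\theta\,w,\sin^2\theta\,w):w\in W\}$. For $0\leq\theta\leq\pi$, this is the loop $e^{i\theta}W$ up to a reparametrization independent of $W$. The form $Q_\theta$ is additive under orthogonal sums. So (\ref{eq: Q to L}) gives a path of maps of spectra $h_\theta:ko\to\gp(\widetilde\cL)$, whose image in $\Map(ko,u/o)$ is the loop adjoint to $\beta$.

\emph{Step 2. The end points.} At $\theta=0$ and $\theta=\pi$, the triple $(W,W,Q_\theta)$ is the direct sum of $(W,0,0)$ with $(0,W,-\frac12|k|^2)$ and with $(0,W,\frac12|k|^2)$, respectively. Hence
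\[
h_0=\tilde z+A_-,\qquad h_\pi=\tilde z+A_+,
\]
where $A_\pm:ko\to\pic(\bS)$ is induced by $W\mapsto I_{W/B}(\pm\frac12|k|^2)$. Both identifications cover the identity of $z$. By the normalization of the connecting map,
\[
\Sigma^{-1}(\mu\circ\beta)\simeq A_+-A_-.
\]

\emph{Step 3. Calculation of $A_\pm$.} The inclusion of the zero section is a proper map compatible with direct sums and base change. By (F1), restriction along it is a monoidal natural transformation $I_{W/B}(\frac12|k|^2)\to\one$. It is an isomorphism by Lemma \ref{lemma: Gauss}(a), so $A_+\simeq0$.

The forms $-\frac12s^2|k|^2$, $s\in\bR$, are additive in $W$. By the same lemma they give objects of $\cP(B\times\bR)$. So $A_-$ is homotopic to the map induced by $W\mapsto I_{W/B}(0)=\Gamma_c(W;\bS)\otimes\one$. By (F2) this map is $-J$. Therefore $A_+-A_-\simeq J$.
\end{proof}

\section{Quantization of the linear symplectic group}

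\subsection{Composition of kernels}
Let $V$ and $V'$ be trivializable vector bundles on $B$. Since $\cT(V)\simeq\cT(B)\otimes\Shv(\bR^n)$, the assignment $V\mapsto\cT(V)$ is a symmetric monoidal functor to presentable $\cT(B)$-modules, and it commutes with base change. Since $\Shv(\bR^n)$ is self-dual, the module functors $\cT(V)\to\cT(V')$ are given by kernels in $\cT(V\oplus V')$.

For a symplectic bundle isomorphism $g:V\oplus V^*\to V'\oplus V'^*$, put
\[
\Gamma_g=\{(x,x',-\xi,\xi'):g(x,\xi)=(x',\xi')\}.
\]
A \emph{quantization} of $g$ is a module functor whose kernel lies in $\cG_{\Gamma_g}$. The kernel determines $g$, as observed after Lemma \ref{lemma: unique}.

\begin{lemma}\label{lemma: compose}
A quantization of $g$ carries $\cG_\ell$ into $\cG_{g\ell}$. Quantizations are equivalences, and they are closed under composition, inversion and tensor product. The quantizations of the identity are the functors $M\otimes-$ with $M\in\cP(B)$.
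\end{lemma}

\begin{proof}
The statements are local on $B$. Let $Q(x,x',k)$ generate $\Gamma_g$, and let $Q'(y,x,k')$ generate a Lagrangian $\ell$ in the cotangent bundle of $V''\oplus V$. Applying the kernel $G_Q$ to $G_{Q'}$ in the variable $x$ gives $I(Q+Q')$ with auxiliary variables $(x,k,k')$.

We check that $Q+Q'$ is a generating form. Suppose $y=x'=0$ and $d(Q+Q')=0$. Then $\partial_kQ=0$ and $g(x,-\partial_xQ)=(x',\partial_{x'}Q)=0$. Hence $x=0$ and $dQ=0$, so $k=0$. It follows that $dQ'=0$, so $k'=0$. The critical point equation in $x$ is $\partial_xQ'=-\partial_xQ$, so $Q+Q'$ generates $(\mathrm{id}\oplus g)\ell$.

Taking $V''=0$ gives the first claim, and taking $\ell$ to be a graph gives closure under composition. The form $\eta\cdot(x'-x)$ generates $\Gamma_{\mathrm{id}}$, so Lemma \ref{lemma: Gauss}(b) identifies the quantizations of the identity. A quantization of $g^{-1}$ is then inverse to one of $g$ up to an invertible local system. Closure under tensor product is (\ref{eq: Kunneth}).
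\end{proof}

\subsection{Proof of Theorem \ref{thm: Weil}}
\emph{Step 1. The extension.} Take the \v{C}ech nerve of the functor $V\mapsto\cT(V)$, from trivializable bundles on $B$ to the maximal groupoid of $\cT(B)$-modules. It is a simplicial presheaf of commutative monoids. Keep the simplices all of whose edges are quantizations. This is a condition on connected components. A linear isomorphism $V\to V'$ induces a quantization of its cotangent lift. So by Lemma \ref{lemma: compose} we obtain a groupoid object in presheaves of commutative monoids.

Let $\cW$ be the sheafification of its realization. It is a monoid with a map $\cV\to\cW$, and $\cV\times_\cW\cV$ is the stack of triples $(V,V',\Phi)$ with $\Phi$ a quantization. The rule $\Phi\mapsto g$ defines a map of monoids $\cW\to\cS$ under $\cV$. No higher coherence has to be checked here, because $\cS$ takes values in ordinary groupoids.

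The rank zero part of $\cW$ is $B\cP$. The map $\cW\to\cS$ is locally surjective on objects and morphisms, and the quantizations of each $g$ form a $\cP$-torsor. Hence $\cW\to\cS$ is a $B\cP$-torsor. On automorphisms of $\bR^n$ it gives the extension in the theorem. Writing $w=\gp(\cW)$, we get from (\ref{eq: cofiber}) a cofiber sequence
\[
\Sigma\,\pic(\bS)\longrightarrow w\longrightarrow ku,
\]
and $\alpha$ is its connecting map.

\emph{Step 2. Looping.} The map $ko\to ku$ lifts to $w$. So $\alpha$ factors through the connecting map $\bar\alpha$ of $\Sigma\,\pic(\bS)\to w/ko\to ku/ko$. For any spectrum $y$ under $ko$, there is a natural equivalence $(ko\times_yko)/ko\simeq\Sigma^{-1}(y/ko)$. Thus, up to sign, $\Sigma^{-1}\bar\alpha$ is the connecting map of
\begin{equation}\label{eq: looped}
\pic(\bS)\longrightarrow(ko\times_wko)/ko\longrightarrow(ko\times_{ku}ko)/ko.
\end{equation}

The map $\cV\times_\cW\cV\to\cV\times_\cS\cV$ is a $\cP$-torsor. Its cofiber sequence (\ref{eq: cofiber}), divided by the diagonal $ko$, maps naturally to (\ref{eq: looped}). This map is the identity on the first term, and it is an equivalence on the last term by (\ref{eq: KL}). So it is an equivalence of cofiber sequences.

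\emph{Step 3. Comparison with $\mu$.} The unit $\one\in\cT(V)$ is multiplicative in $V$ and lies in the torsor of the zero section. By Lemma \ref{lemma: compose}, evaluation on it defines a map of monoids
\[
\cV\times_\cW\cV\longrightarrow\widetilde\cL,\qquad(V,V',\Phi)\mapsto(V',g(V),\Phi(\one)).
\]
This map covers (\ref{eq: M to L}), restricts to the identity on $\cP$, and takes the diagonal to $\tilde z$. It therefore identifies (\ref{eq: looped}) with (\ref{eq: mu}). Hence $\bar\alpha\simeq\pm\Sigma\mu$, and Theorem \ref{thm: J} gives the formula for $\alpha$.

\emph{Step 4. The complex $J$-homomorphism.} The equivalence $\beta$ is multiplication by a generator of $\pi_1(u/o)$. So $ko\to ku\to\Sigma^2ko$ is the cofiber sequence underlying Bott's exact sequence \cite[III.5.18]{Karoubi}. Its second map restricts on the connected cover $\Sigma^2ku$ of $ku$ to the double suspension of realification, up to sign. Hence $\alpha$ is $\pm B^2J_{\mathbf C}$ on $BU$. It vanishes on trivial bundles, which come from $ko$.

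Finally, a coherent system of quantizations of the transition functions of a bundle $B\to\cS$ is a lift to $\cW$. Such a lift exists exactly when the pulled back $B\cP$-torsor is trivial. \qed

\section{Morse families and applications to stratified Morse theory}

We keep the notation of Subsection \ref{subsec: intro Morse} and replace $X$ by the chart $V$. A function satisfying the first condition of Definition \ref{def: Morse} has the form
\[
f=\xi_0\cdot x+Q_f(x,k)+O(|(x,k)|^3).
\]
The second condition says that $\partial_kQ_f=0$ and $(x,\partial_xQ_f)\in C$ together force $(x,k)=0$. Since $0\in C$, this holds exactly when $Q_f$ is a generating form and $\ell_f=\ell_{Q_f}$ takes values in $\cU$.

\subsection{Local constancy}

\begin{proof}[Proof of Theorem \ref{thm: Morse}(i)]
We work near $b_0\in B$, trivialize $K$, and write $z=(x,k)$. The sheaf $H=\cF\boxtimes\bS$ on $V\times K_{b_0}$ has microsupport in the product $\Lambda'$ of $\Lambda$ with the zero section. The tangent cone of $\Lambda'$ is $C\times K_{b_0}\times0$.

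\emph{Step 1. Making the family constant near a sphere.} There are $c,r>0$ with
\[
\mathrm{dist}\big((z,df_{b_0}(z)),\Lambda'\big)\geq c|z|\quad\text{on }D=\{|z|\leq r\}.
\]
Otherwise, a sequence $z_j\to0$ violating this for $c=1/j$ would produce, after division by $|z_j|$, a nonzero vector in both the tangent cone and the tangent space to the graph.

Choose a cutoff function $\chi$ supported in the interior of $D$ and equal to $1$ near $0$. Put $h_b=f_{b_0}+\chi\cdot(f_b-f_{b_0})$. The difference $f_b-f_{b_0}$ has vanishing $1$-jet at $0$, so $|d_z(h_b-f_{b_0})|=O(|b-b_0||z|)$. After shrinking $B$ to a small ball about $b_0$, the only $z\in D$ with $dh_b(z)\in\Lambda'$ is therefore $z=0$. Moreover $\partial_bh$ vanishes at $z=0$ and near $\partial D$.

\emph{Step 2. Pushing forward.} Put $H_D=H\otimes\bS_D$. Let $N\in\Shv(B\times\bR)$ be the direct image of $H_D\otimes\bS_{\{t\geq h\}}$ along $z$, which is proper on the support. By (S1) and (S2), a covector in $\SS(N)$ has the form $\tau(dt-\partial_bh(b,z)\cdot db)$ with $\tau\geq0$, $z\in D$ and $\tau\,dh_b(z)\in\SS(H_D)$. If $\tau>0$, Step 1 forces $z=0$ or $z\in\partial D$. So in every case the $db$-component vanishes. By (S3), $N$ is pulled back from $\bR$. Hence $\phi_t(N)$ is a constant sheaf on $B$, and its formation commutes with base change.

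\emph{Step 3. Splitting off the origin.} By (\ref{eq: graph}), $\phi_t(N)$ is the direct image of $\phi_h(\bS_B\boxtimes H_D)$. By (\ref{eq: supp}) and Step 1, this sheaf is supported on the disjoint union of $B\times\{0\}$ and $B\times\partial D$. Its restriction to $B\times\{0\}$ is $\cM_f(\cF)$. So $\cM_f(\cF)$ is a direct summand of $\phi_t(N)$, and the splitting is preserved by the base change maps. A summand of a constant sheaf on a ball is constant, and a summand of an isomorphism is an isomorphism. Base change to a point identifies the stalks.
\end{proof}

\subsection{Descent to the Lagrangian Grassmannian}
Let $\ell:B\to\cU$ be a smooth map. Use coordinates $y,x$ on two copies of $V$ and $\eta$ on $V^*$, and put
\[
\psi=\xi_0\cdot x+\eta\cdot(x-y).
\]
For $G\in\cT(B\times V_y)$, define
\begin{equation}\label{eq: pairing}
\fm_\cF(G)=\Sigma^n\,\phi_{t+\psi}\big(G\boxtimes\cF\boxtimes\bS_{V^*}\big)\big|_{x=y=\eta=t=0}\in\Shv(B).
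\end{equation}
This is an exact functor of $G$ and of $\cF$. It commutes with restriction to open subsets of $B$, and it comes with base change maps.

\begin{prop}\label{prop: pairing}
Let $Q$ generate $\ell:B\to\cU$, and put $f=\xi_0\cdot x+Q$. Then $\fm_\cF(G_Q)\cong\cM_f(\cF)$. Moreover, the base change maps for $\fm_\cF(G_Q)$ are isomorphisms.
\end{prop}

\begin{proof}
Apply Lemma \ref{lemma: stationary} with $T=V_x\times V^*$ and $H=\cF\boxtimes\bS_{V^*}$. Its hypothesis holds because $\partial_y\psi=-\eta$ vanishes at the origin. We obtain $\fm_\cF(G_Q)\cong\Sigma^n\cM_{f'}(\cF)$, where
\[
f'=\xi_0\cdot x+Q(y,k)+\eta\cdot(x-y)
\]
has auxiliary variables $(y,\eta,k)$. Put $u=y-x$ and $\eta'=\partial_xQ(x+\frac u2,k)-\eta$. This change of variables fixes $b$ and $x$, so it preserves the sheaf. Since $Q$ is quadratic, it gives
\[
f'=f(x,k)+u\cdot\eta'.
\]
In particular $f'$ is a Morse family, so the claim about base change follows from Theorem \ref{thm: Morse}(i).

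It remains to remove the fixed form $Q'=u\cdot\eta'$. Regard it as a generating form over a point for the zero vector space. By Lemma \ref{lemma: Gauss}(a), $G_{Q'}\cong\Sigma^{-n}\bS_{[0,\infty)}$. Apply Lemma \ref{lemma: stationary} to $Q'$, with $T=V\times K$, $H=\cF\boxtimes\bS_K$ and the function $f$. Together with (\ref{eq: graph}), this gives
\[
\cM_{f'}(\cF)\cong\Sigma^{-n}\phi_{t+f}(\bS_{[0,\infty)}\boxtimes H)|_B\cong\Sigma^{-n}\cM_f(\cF).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: Morse}(ii) and (iii)]
Locally, every object of $\cC_\ell$ is built from $G_Q$ by shifts and finite colimits. By Proposition \ref{prop: pairing} and part (i), the functor (\ref{eq: pairing}) therefore sends $\cC_\ell$ to local systems and commutes with base change on $\cC_\ell$.

Take $B=\cU$ with its tautological Lagrangian. We obtain an exact morphism of locally constant sheaves of categories, from $\cC_\ell$ to local systems on $\cU$. An exact functor is canonically linear over finite spectra. So its restriction to $\cG_\ell$ is a $\Pic(\bS)$-equivariant local system $\fm_\cF$ on $\cG$.

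Let $f$ be a Morse family and put $f_2=\xi_0\cdot x+Q_f$. By base change and Proposition \ref{prop: pairing}, the pullback of $\fm_\cF$ along $G_{Q_f}$ is $\cM_{f_2}(\cF)$. The functions $f_2+s(f-f_2)$ form a Morse family over $B\times\bR_s$. So (i) gives $\cM_{f_2}(\cF)\cong\cM_f(\cF)$.

By Theorem \ref{thm: J}, the bundle $\cG$ is induced along $J$ from the principal $(\bZ\times BO)$-bundle classified by $\cU\to U/O$. Equivariant local systems on $\cG$ are thus the same as $J$-equivariant local systems on that bundle. This proves (ii). Part (iii) follows, because $G_{Q_f\oplus Q'}\cong\bS^{-K'_-}\otimes G_{Q_f}$ by (\ref{eq: Kunneth}) and Lemma \ref{lemma: Gauss}(a).
\end{proof}

\subsection{Consequences}
The first consequence separates a tangential factor from the Morse group, as in \cite{GM}, but with no genericity assumption on $p$.

\begin{cor}\label{cor: tangential}
Let $V_0\subset V$ be a subspace and $q$ a quadratic form on $V$. Suppose that
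\[
\{(x,dq(x)+k):x\in V_0,\ k\in V_0^\perp\}\in\cU.
\]
Then there is a spectrum $M$ with the following property. Let $a$ be any family over $B$ of nondegenerate quadratic forms on $V/V_0$, with positive subbundle $a_+$. For every sufficiently large function $\lambda$ on $B$, the function $f=\xi_0\cdot x+q+\lambda a$ is a Morse family, and
\[
\cM_f(\cF)\cong\bS^{a_+}\otimes M.
\]
\end{cor}

\begin{proof}
Let $a^\vee$ be the dual form on $K=V_0^\perp$, and put $Q_s=q(x)+k\cdot x-s\,a^\vee(k)$. The form $Q_0$ does not depend on $a$ and generates the given Lagrangian. Let $M$ be the Morse group of $\xi_0\cdot x+Q_0$. Since $\cU$ is open, the functions $\xi_0\cdot x+Q_s$ are Morse for $|s|\leq1/\lambda$ when $\lambda$ is large. By (i), their Morse groups form the constant local system $M$. At $s=1/\lambda$, completing the square in $k$ turns $Q_s$ into $(q+\lambda a)\oplus(-s\,a^\vee)$. The negative subbundle of $-s\,a^\vee$ is isomorphic to $a_+$, so (iii) gives $M\cong\bS^{-a_+}\otimes\cM_f(\cF)$.
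\end{proof}

To recover the smooth case, let $p$ be a generic conormal vector to a stratum $S$, and choose the chart so that $S$ is linear. Take $q=0$ and let $V_0$ be a complement to $S$. A Morse family with $K=0$ deforms linearly to $\xi_0\cdot x+\lambda a$, where $a$ is its quadratic part along $S$. Hence its Morse groups are $\bS^{a_+}\otimes M$, which is Jin's formula before stabilization.

More generally, suppose $\Lambda$ is a smooth Lagrangian near $p$ and $\xi_0\neq0$. Then $\cU$ is contractible, so evaluation at one $G_Q$ identifies equivariant local systems on $\cG$ with $\Sp$. By (S4), $\cF\mapsto\fm_\cF$ is an equivalence on the microlocal category at $p$. This recovers the second assertion of \cite[Theorem 1.4]{Jin1}.

\begin{example}
Let $\cF$ be the constant sheaf on $\{x_2\geq\frac12x_1|x_1|\}\subset\bR^2$, and take $\Lambda=\SS(\cF)$ and $p=(0,dx_2)$. The tangent cone is $\{x_2=0,\ \xi_1=-|x_1|\}$, so $p$ is a singular point. The function $x_2+\frac12ax_1^2$ is Morse for $a\neq\pm1$. Its Morse group is $\bS$ for $a>1$, zero for $|a|<1$, and $\Sigma^{-1}\bS$ for $a<-1$.

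Thus at a singular point the Morse groups need not be suspensions of one another. The ranges $a>1$ and $a<-1$ are not joined by unstabilized Morse functions, but they are joined in $\cU$ through $a=\infty$. Corollary \ref{cor: tangential}, with $V_0$ the $x_2$-axis, accounts for the single suspension between them.
\end{example}

The second consequence restricts the shape of the tangent cone. Let $\cU_0$ be a component of $\cU$, and let $\nu:\cU_0\to U/O\to B\Pic(\bS)$ be the composite with $BJ$.

\begin{cor}\label{cor: constraint}
Let $M$ be the Morse group of $\cF$ for a Morse function $f$ with $\ell_f\in\cU_0$.
\begin{itemize}
\item[(a)] If $\cU_0$ contains a loop of Maslov index $d$, then $\Sigma^dM\cong M$.
\item[(b)] For $r\geq3$, the image of $\nu_*:\pi_r(\cU_0)\to\pi_{r-2}(\bS)$ annihilates the identity of $M$.
\item[(c)] If $M$ is invertible, then $\nu$ is null-homotopic.
\end{itemize}
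\end{cor}

\begin{proof}
There is a fiber sequence $\Omega\cU_0\to\Pic(\bS)\to\cG|_{\cU_0}$. By equivariance, the restriction of $\fm_\cF$ to the fiber $\Pic(\bS)$ is $L\mapsto L\otimes M$. Its composite with $\Omega\nu$ is therefore homotopic to the constant map at $M$. Taking homotopy groups gives (a) and (b). If $M$ is invertible, then $\fm_\cF$ is an equivariant map $\cG|_{\cU_0}\to\Pic(\bS)$. Such a map trivializes the bundle, which proves (c).
\end{proof}

\end{document}
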